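\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Optimal frequentist coverage errors\\ of Bayesian credible rectangles in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

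\begin{document}
\maketitle

\begin{abstract}
We determine the order of the frequentist coverage error of quasi-Bayesian credible rectangles in linear regression with $n^a\le p<n$ regressors. For well-conditioned designs, log-Lipschitz product priors, Gaussian errors and known variance, the worst-case error of the standardized rectangle has exact order $\log n/\sqrt n$. A plug-in variance adds $\log^2 n/(n-p)$, and a prior on the variance adds $\sqrt n\log n/(n-p)$. Arbitrary weights add $p/n$. Non-Gaussian errors add $\eta\sqrt{\log n}$, where $\eta$ is the largest standardized least squares weight. Each term has a matching lower bound. The bound of Yano and Kato for this problem requires $p=o(\sqrt n)$. Our proof uses a Gaussian approximation of the posterior over rectangles and a studentized central limit theorem for symmetric rectangles, whose rate is smaller by a factor $\log p$ than the optimal rate for general rectangles.
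\end{abstract}

\section{Introduction}

A credible rectangle gives simultaneous intervals for all the coefficients of a regression model, and it is natural to ask how far its frequentist coverage is from its posterior probability. Yano and Kato \cite{YK} bounded this difference for an approximately linear model with $p\le n$ regressors, a Gaussian quasi-likelihood and a possibly unknown variance. Take a well-conditioned design, a product of log-Lipschitz priors, sub-Gaussian errors and no bias. Their Theorem 2.1 then gives the order
\begin{equation}\label{eq:old}
\frac{p\sqrt{\log n}}{\sqrt n}+\frac{p\log^{3/2}n}{\sqrt n}+\Big(\frac{p\log^7 n}{n}\Big)^{1/6},
\end{equation}
where the three terms come from the prior, the unknown variance and the non-Gaussian errors.

This paper finds the correct order. In the same setting, with a plug-in variance and intervals proportional to the standard errors, \eqref{eq:old} can be replaced by
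\begin{equation}\label{eq:new}
\frac{\log n}{\sqrt n}+\frac{\log^2n}{n-p}+\eta\sqrt{\log n}.
\end{equation}
Here $\eta$, defined in Section 2, is at most the square root of the largest leverage, and it can be as small as $n^{-1/2}$. No term of \eqref{eq:new} can be reduced when $p\ge n^a$ and $\eta\le n^{-a}$ for some $a>0$. In particular the rectangle is asymptotically exact, uniformly over the model class, if and only if $n-p\gg\log^2n$. With a prior on the variance the threshold is $n-p\gg\sqrt n\log n$, and with arbitrary weights it is $p=o(n)$. For general priors and designs we give a separate improvement of the theorem of \cite{YK}, under the conditions of that paper.

\subsection{Literature review and contributions}

Bernstein--von Mises theorems in growing dimension are usually stated in total variation. Bontemps \cite{Bon} treats Gaussian regression with known variance, \cite{YK} needs $p^2\log^3n=o(n)$ with unknown variance, and Katsevich \cite{Kat} needs $p^2=o(n)$ in generalized linear models. Spokoiny and Panov \cite{SP} show, for Gaussian priors, that the approximation is more accurate on centrally symmetric sets. For product priors in higher dimensions, Lee, Deb and Mukherjee \cite{LDM} study linear statistics of the posterior, and S\'aenz and Sur \cite{SS} study its finite-dimensional marginals. Our Proposition \ref{prop:post} controls all coordinates jointly, allows non-smooth priors, and has an error logarithmic in $p$. Its proof combines Stein's method over rectangles, as in Fang and Koike \cite{FK}, with the Gaussian decomposition of Bauerschmidt and Bodineau \cite{BB}.

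The last term of \eqref{eq:old} comes from the central limit theorem of \cite{CCK17}, which has since been sharpened. For bounded summands and a nondegenerate covariance, Aronow and Lopatto \cite{AL}, improving on \cite{CCK23}, obtain a rate that equals $\eta\log^{3/2}p$ in our notation. This is optimal over all rectangles. Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK} and Lopes and Masini \cite{LM} reach it up to logarithmic factors for arbitrary covariances, and Su and Zhao \cite{SZ} treat coordinatewise self-normalized sums. Inserting these results into \cite{YK} does not change the first two terms of \eqref{eq:old}, and it does not give the last term of \eqref{eq:new}.

Our Proposition \ref{prop:clt} has leading term $\eta\sqrt{\log p}$ for linear forms in i.i.d.\ errors over \emph{symmetric} rectangles, and it covers studentization for all $p<n$. The cancellation of skewness in two-sided intervals is classical \cite{Hall}. Koike \cite{Koi} has high-dimensional Edgeworth expansions for summands with a Stein kernel, whereas we allow lattice errors. We use the cumulant expansion of Barbour \cite{Bar}, and a recursion between anti-concentration and Gaussian approximation as in \cite{CCK23}. We remove the smoothing by a scalar Berry--Esseen bound on a small block of observations. A related resampling device is used for anti-concentration in \cite{AL}.

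\subsection{Organization and notation}

Section 2 states the results, Section 3 gives applications, and Section 4 proves the upper bounds. Appendices A and B prove the two Berry--Esseen bounds, and Appendix C proves the lower bounds.

We write $\|\cdot\|$, $\|\cdot\|_\infty$ and $\|\cdot\|_F$ for the Euclidean, maximum and Frobenius norms, $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $N$ for a standard normal variable or vector. We put $\ell=\log(ep)$. A \emph{symmetric rectangle} is a set $K=\prod_j[-h_j,h_j]$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the constant $C_0$ below and may change from line to line.

\section{Bayesian credible rectangles}

As in \cite{YK}, we observe
\[
Y=X\beta_0+r+\varepsilon\in\R^n,
\]
where $X$ is a fixed $n\times p$ matrix of rank $p$, the bias $r$ is deterministic, and the $\varepsilon_i$ are i.i.d.\ with mean zero and variance $\sigma_0^2$. The posterior $\Pi(\cdot\mid Y)$ is formed from the quasi-likelihood $\sigma^{-n}\exp\{-\|Y-X\beta\|^2/(2\sigma^2)\}$ and independent priors on $\beta$ and $\sigma^2$. The prior density $\pi$ of $\beta$ may be improper, provided the posterior is proper. Let $\hat\beta$ be the least squares estimator. For weights $w_j>0$ put
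\[
I(\hat\beta,R)=\{\beta:|\beta_j-\hat\beta_j|\le w_jR\text{ for all }j\},
\]
and define $\hat R_\alpha$ by $\Pi(I(\hat\beta,\hat R_\alpha)\mid Y)=1-\alpha$. The \emph{coverage error} is
\[
\mathrm{err}=\big|\P\big(\beta_0\in I(\hat\beta,\hat R_\alpha)\big)-(1-\alpha)\big|.
\]

Let $\Sigma=(X^\top X)^{-1}$, $s_j=\Sigma_{jj}^{1/2}$, $\sigma_j=\sigma_0s_j$ and $D=\mathrm{diag}(s_j)$. The matrix $A=D^{-1}\Sigma X^\top$ has rows of unit length, and $\Gamma=AA^\top$ is the correlation matrix of $\hat\beta$. We write
\[
D^{-1}(\hat\beta-\beta_0)/\sigma_0=S+b,\qquad S=A\varepsilon/\sigma_0,\quad b=Ar/\sigma_0,
\]
and we let $Z\sim\cN(0,\Gamma)$ be independent of everything else. Put $Q=I_n-X\Sigma X^\top$, $\nu=n-p$ and $\hat\sigma^2=\|QY\|^2/\nu$. Note that $AQ=0$. Finally, define
\[
\eta=\max_{j,i}|A_{ji}|\ge n^{-1/2},\qquad \tau=\|b\|_\infty,\qquad \vartheta=\|Qr\|^2/(\nu\sigma_0^2).
\]

\begin{condition}\label{c:design}
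The eigenvalues of $\Gamma$ lie in $[1/C_0,C_0]$.
\end{condition}

\begin{condition}\label{c:prior}
The prior is $\pi(\beta)\propto\exp\sum_ju_j(\beta_j)$, where the $u_j$ are locally Lipschitz and, for some $\kappa\ge0$, versions of their derivatives satisfy
\[
\sigma_j|u_j'(x)-u_j'(y)|\le\kappa(1+|x-y|/\sigma_j)\qquad(x,y\in\R).
\]
We put $\lambda^2=p\kappa^2+\sum_j\sigma_j^2u_j'(\beta_{0j})^2$.
\end{condition}

\begin{condition}\label{c:mom}
$\E(\varepsilon_1/\sigma_0)^4\le C_0$.
\end{condition}

\begin{condition}\label{c:var}
The variance is treated in one of three ways, with $p<n$ in the last two.

\emph{(Known)} $\sigma^2$ is fixed at $\sigma_0^2$.

\emph{(Plug-in)} $\sigma^2$ is fixed at $\hat\sigma^2$.

\emph{(Full-Bayes)} $\sigma^2$ has prior density proportional to $(\sigma^2)^{-\mu_1-1}e^{-\mu_2/\sigma^2}$, with $\mu_1$ and $\mu_2/\sigma_0^2$ in $[0,C_0]$. In addition, $\sup\pi\le e^{C_0\nu}\pi(\beta_0)$.
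\end{condition}

In the last two cases the rectangle may be defined arbitrarily when $\hat\sigma=0$.

\begin{theorem}[Coverage errors of credible rectangles]\label{thm:main}
Under Conditions \ref{c:design}--\ref{c:var}, for all weights and all $\alpha\in(0,1)$,
\begin{equation}\label{eq:main}
\mathrm{err}\le C\big(\kappa\ell+\lambda^2+\tau^2\ell+\upsilon+\zeta\big),
\end{equation}
where
\[
\upsilon=\begin{cases}0&\text{(Known)},\\ \ell^2/\nu+\vartheta\ell&\text{(Plug-in)},\\ \ell^2/\nu+\vartheta\ell+p\kappa\ell/\nu&\text{(Full-Bayes)}.\end{cases}
\]
For Gaussian errors $\zeta=0$. Otherwise, with an absolute constant $m$,
\[
\zeta=\eta\sqrt\ell+\inf_{B\ge1}\Big\{\eta^2\big(B\log(en)\big)^m+\frac n{B^2\sigma_0^2}\,\E\big[\varepsilon_1^2;\,|\varepsilon_1|>B\sigma_0\big]\Big\}.
\]
The bound has two refinements.
\begin{enumerate}
\item[(i)] If $w_j=s_j$, $\alpha\le1/2$ and $\lambda\le C_0$, then $\lambda^2$ may be replaced by $\lambda\sqrt{\ell/p}$.
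\item[(ii)] If $\Gamma=I_p$, $\sigma_j|u_j'|\le\kappa$ for all $j$, and the variance is known or plugged in, then $\kappa\ell+\lambda^2$ may be replaced by $\kappa\sqrt\ell$.
\end{enumerate}
\end{theorem}

For sub-exponential errors, $\zeta=O(\eta\sqrt\ell+\eta^2\log^{2m}(en))$. If $\eta\le n^{-a}$, then a bounded moment of order $3m/a$ already gives $\zeta=O(\eta\sqrt\ell)$; take $B=n^{a/(2m)}$.

To state optimality, fix $a\in(0,1/2)$, $\eta_n\in[0,n^{-a}]$ and $\tau_n,\vartheta_n\ge0$. Consider all models such that:
\begin{itemize}
\item $\sigma_0=1$, the eigenvalues of $X^\top X/n$ lie in $[1/2,2]$, $\tau\le\tau_n$ and $\vartheta\le\vartheta_n$;
\item the prior is a product, and each $u_j$ is $1$-Lipschitz;
\item $\E e^{\varepsilon_1^2/4}\le2$, and either the errors are Gaussian or $\eta\le\eta_n$;
\item under (Full-Bayes), $\mu_1=\mu_2=0$ and $\sup\pi\le e^\nu\pi(\beta_0)$.
\end{itemize}
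Let $\cE$ be the supremum of err over these models and over $\alpha\le1/2$, with $w_j=s_j$. Let $\cE^*$ be the same supremum with arbitrary weights.

\begin{theorem}[Exact rates]\label{thm:rates}
For large $n$ and all $n^a\le p<n$, with constants depending only on $a$,
\[
\cE\asymp\min\Big\{1,\ \frac{\log n}{\sqrt n}+\eta_n\sqrt{\log n}+\tau_n^2\log n+\upsilon_n\Big\},\qquad \cE^*\asymp\min\Big\{1,\ \cE+\frac pn\Big\},
\]
where
\[
\upsilon_n=\begin{cases}0&\text{(Known)},\\ \log^2n/(n-p)+\vartheta_n\log n&\text{(Plug-in)},\\ \sqrt n\log n/(n-p)+\vartheta_n\log n&\text{(Full-Bayes)}.\end{cases}
\]
\end{theorem}

Our third result does not use Conditions \ref{c:design}--\ref{c:var}. Let $\cB(R)=\{\beta:\|X(\beta-\beta_0)\|\le R\sigma_0\}$ and $\phi(R)=1-\inf_{\cB(R)}\pi/\sup_{\cB(R)}\pi$. Let $\mathrm{Lip}(R)\in[0,\infty]$ be the Lipschitz constant of $\log\pi$ on $\cB(R)$ for the norm $\|X\cdot\|/\sigma_0$. Let $\rho_n=\sup_K|\P(S\in K)-\P(Z\in K)|$, the supremum being over all rectangles.

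\begin{theorem}[General priors and designs]\label{thm:general}
Let $R\ge4\sqrt p$ and $\delta_1\le1/2$. Suppose that, with probability at least $1-\delta_3$, the following hold: $\hat\beta\in\cB(R/4)$; $\Pi(|\sigma^2/\sigma_0^2-1|>\delta_1\mid Y)\le\delta_2$; and $\Pi(\beta\notin\cB(R)\mid Y,\sigma)\le\delta_2$ whenever $|\sigma^2/\sigma_0^2-1|\le\delta_1$. Then, with absolute constants,
\[
\mathrm{err}\le\min\{\phi(R),\mathrm{Lip}(R)\}+C\big(\delta_1\ell+\delta_2+\delta_3+\tau\sqrt\ell+e^{-cR^2}\big)+\rho_n.
\]
\end{theorem}

Under Conditions 2.1--2.5 of \cite{YK}, Lemma A.2 and Proposition 2.6 there verify these hypotheses with $R=c_1\sqrt{p\log n}$, after $\delta_2$ and $\delta_3$ are increased by remainders that already occur in their bound. Theorem \ref{thm:general} thus replaces their term $\delta_1p\log n$ by $\delta_1\ell$. For a Lipschitz $\log\pi$ it also removes the factor $\sqrt{p\log n}$ from their prior term. The quantity $\rho_n$ can be bounded by \cite{CCKK} for any design.

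\subsection{Discussions on conditions}

Condition \ref{c:design} holds if $X^\top X$ has bounded condition number, and it is unaffected by rescaling the columns of $X$. Without it the bias need not enter quadratically. Indeed, if $p=2$, $\Gamma_{12}\to1$ and $b=(\tau,-\tau)$, then the event $\|Z+b\|_\infty\le R$ becomes $|Z_1|\le R-\tau$.

If each $u_j$ is $\tilde L$-Lipschitz, as for Laplace, logistic and Student priors, then Condition \ref{c:prior} holds with $\kappa=2\tilde L\max_j\sigma_j$ and $\lambda^2\le2p\kappa^2$. For the standard Gaussian prior it holds with $\kappa=\max_j\sigma_j^2$ and $\lambda^2\le p\kappa^2+\kappa\|\beta_0\|^2$. For the standard Laplace prior, the last requirement of (Full-Bayes) is $\|\beta_0\|_1\le C_0\nu$.

\begin{remark}[Leverage]
Some dependence on $\eta$ is unavoidable. Take $p=1$, $X=(1,0,\dots,0)^\top$, errors $\pm1$, known variance and a nearly flat prior. The $95\%$ interval then always covers $\beta_0$. The last term of \eqref{eq:old} should therefore be read under a leverage bound such as $\eta^2\lesssim p/n$.
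\end{remark}

\subsection{Berry--Esseen type bounds}

Given $Y$ and $\sigma$, the vector $\theta=D^{-1}(\beta-\hat\beta)/\sigma$ has the law
\begin{equation}\label{eq:mu}
\mu_\sigma(d\theta)\propto e^{U(\theta)}\,\cN(0,\Gamma)(d\theta),\qquad U(\theta)=\sum_jf_j(\theta_j),
\end{equation}
with $f_j(x)=u_j(\hat\beta_j+\sigma s_jx)$. The first proposition compares such a law with a shifted Gaussian.

\begin{proposition}[Posterior distribution]\label{prop:post}
Assume Condition \ref{c:design}. Let $\theta$ have a law $\mu$ of the form \eqref{eq:mu}, with $|f_j'(x)-f_j'(y)|\le\kappa(1+|x-y|)$ and $\kappa\le c$. Then, for every rectangle $K$ and every $y\in\R^p$,
\begin{equation}\label{eq:stein}
|\mu(K)-\P(Z+y\in K)|\le C\sqrt\ell\;\E\|\Gamma\nabla U(\theta)-y\|_\infty .
\end{equation}
For $y=v:=\E\theta$ the right side is at most $C\kappa\ell$. Moreover,
\begin{equation}\label{eq:mean}
\|v\|^2\le C\big(p\kappa^2+\|\nabla U(0)\|^2\big),\qquad |\E\langle\theta,\nabla U(\theta)\rangle|\le C\big(p\kappa+\|\nabla U(0)\|^2\big).
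\end{equation}
\end{proposition}

\begin{proposition}[Sampling distribution]\label{prop:clt}
Under Conditions \ref{c:design} and \ref{c:mom}, every symmetric rectangle $K$ satisfies
\begin{align*}
|\P(S+b\in K)-\P(Z\in K)|&\le C(\zeta+\tau^2\ell),\\
|\P(S+b\in(\hat\sigma/\sigma_0)K)-\P(Z\in K)|&\le C(\zeta+\tau^2\ell+\ell^2/\nu+\vartheta\ell)\qquad(p<n).
\end{align*}
\end{proposition}

\section{Applications}

\subsection{Gaussian white noise model}

Observe a function $f_0$ in white noise of level $n^{-1/2}$, and put a product prior on its first $p=2^J\le n$ wavelet coefficients. The Castillo--Nickl band \cite{CN} consists of a credible rectangle for these coefficients together with constraints at higher levels. Its coverage differs from that of the rectangle by at most the probability that one of the latter constraints fails, which is treated separately in \cite[Section 3.1]{YK}.

Theorem \ref{thm:main} applies to the rectangle with $X=I_p$ and $\sigma_0=n^{-1/2}$. It gives $O(\sqrt{J/n})$ for log-Lipschitz priors and $O((J+\|f_0\|_{L^2}^2)/n)$ for the standard Gaussian prior. For smoothness $s$ and $2^J\asymp(n/\log n)^{1/(2s+1)}$, the corresponding bounds of \cite{YK} are $n^{-(s-1/2)/(2s+1)}$ and $n^{-s/(2s+1)}$, up to logarithms.

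\subsection{Linear inverse problem}

In \cite[Section 3.2]{YK}, near-orthogonality of the vaguelettes gives Condition \ref{c:design}. In the mildly ill-posed case of degree $t$ one has $\sigma_j\le C2^{tJ}/\sqrt n$. With a log-Lipschitz product prior, the rectangle therefore has error $O(J2^{tJ}/\sqrt n+2^{(2t+1)J}/n)$. For $2^J\asymp(n/\log n)^{1/(2s+2t+1)}$ this decays polynomially for every $s>0$, while the bound of \cite{YK} for such priors needs $s>1/2$.

\subsection{Nonparametric regression model}

Let $Y_i=f_0(i/n)+\varepsilon_i$, with sub-exponential errors and $f_0$ H\"older of order $s\in(0,1]$. Use the indicators of $p\asymp(n/\log n)^{1/(2s+1)}$ equal bins, a log-Lipschitz product prior and the plug-in variance. The rectangle is then a sup-norm band. For the surrogate function given by the bin averages of $f_0(i/n)$ we have $\Gamma=I_p$, $\tau=0$, $\vartheta=O(p^{-2s})$, and $\eta,\kappa=O(\sqrt{p/n})$. By Theorem \ref{thm:main}(ii), the coverage error is $O((\log n/n)^{s/(2s+1)})$.

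\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}

\subsection{Supporting lemmas}

We use four standard results, in which the constants are absolute.
\begin{itemize}
\item \emph{Nazarov's inequality} \cite{Naz,CCK17}. If a Gaussian vector in $\R^p$ has all variances at least $\varsigma^2$, then moving each face of a rectangle by at most $y$ changes its probability by at most $Cy\sqrt\ell/\varsigma$.
\item \emph{The nonuniform Berry--Esseen bound} \cite{Bik}. For independent centered $\xi_i$ with total variance $\varsigma^2$, we have $|\P(\sum\xi_i\le y)-\Phi(y/\varsigma)|\le C(\varsigma+|y|)^{-3}\sum\E|\xi_i|^3$.
\item \emph{The Hanson--Wright inequality} \cite{RV}. For independent centered $\xi_i\in[-1,1]$, we have $\P(|\xi^\top\Omega\xi-\E\xi^\top\Omega\xi|>y)\le2\exp(-c\min\{y^2/\|\Omega\|_F^2,\,y/\|\Omega\|_{\rm op}\})$.
\item \emph{The Bakry--\'Emery criterion} \cite{BGL}. Let $\mu\propto e^{-W}$ on a convex set, with $\nabla^2W\succeq\varsigma^{-2}I$. Then $\mathrm{KL}(\mu'\|\mu)\le\frac12\varsigma^2\E_{\mu'}\|\nabla\log(d\mu'/d\mu)\|^2$, and $1$-Lipschitz functions are sub-Gaussian under $\mu$ with variance proxy $\varsigma^2$.
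\end{itemize}
The next lemma is a version of the derivative bounds in \cite{AHT,FK,AL}.

\begin{lemma}\label{lem:der}
Regard $\P(y^-\le\varsigma N\le y^+)$ as a function of the $2p$ endpoints $y^-\le y^+$. For each partial derivative of order $k\ge1$, take the supremum of its absolute value over moves of all endpoints by at most $\varsigma/\sqrt\ell$. The sum of these suprema is at most $C_k(\sqrt\ell/\varsigma)^k$. If the origin is at sup-distance at least $\varsigma y$ from the boundary of the rectangle, with $y\ge2$, then the sum is at most $C_k(p/\varsigma)^ke^{-y^2/16}$.
\end{lemma}

\begin{proof}
Let $\varsigma=1$. The function is $\prod_jq_j$ with $q_j=\Phi(y_j^+)-\Phi(y_j^-)$. Let $\bar q_j$ be the maximum of $q_j$ over the allowed moves. If $|x'-x|\le2/\sqrt\ell$, then
\[
|\varphi^{(i-1)}(x')|\le C_i\ell^{i/2}\{\Phi(-|x|)+1/p\}.
\]
This follows from Mills' ratio if $|x|\le C_i\sqrt\ell$, and otherwise the left side is at most $C_i/p$. Also $\Phi(-|y_j^\pm|)\le1-q_j$. Hence every derivative of $q_j$ of order $i$ is at most $C_i\ell^{i/2}(1-\bar q_j+1/p)$ on the allowed range. Grouping terms by the set $J$ of differentiated factors bounds the sum by
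\[
C_k\ell^{k/2}\sum_J\prod_{j\in J}(1-\bar q_j+1/p)\prod_{j\notin J}\bar q_j\le C_k\ell^{k/2}(1+1/p)^p .
\]
For the last assertion, each term contains a factor whose two endpoints are at least $y/2$ in absolute value, and which is either differentiated or has both endpoints of the same sign.
\end{proof}

By averaging over an independent Gaussian shift, the first bound remains true when $\varsigma N$ is replaced by any Gaussian vector with covariance $\succeq\varsigma^2I_p$.

\begin{lemma}\label{lem:gauss}
Assume Condition \ref{c:design}, and let $K$ be a symmetric rectangle.
\begin{enumerate}
\item[(a)] For $k\le3$, the $k$th derivative of $z\mapsto\P(Z\in e^zK)$ is bounded by $C\ell^k$.
\item[(b)] $0\le\P(Z\in K)-\P(Z+x\in K)\le C\min\{\ell\|x\|_\infty^2,\|x\|^2\}$.
\item[(c)] If $K$ is a cube, $\P(Z\in K)\ge1/4$ and $\|x\|\le C_1$, then this difference is at most $C'\|x\|\sqrt{\ell/p}$, where $C'$ depends on $C_0$ and $C_1$.
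\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $H_t(x)=\P(x+\sqrt tZ\in K)$ solves $\partial_tH_t=\frac12\langle\Gamma,\nabla^2H_t\rangle$. By Lemma \ref{lem:der}, $|t^k\partial_t^kH_t(0)|\le C\ell^k$. Now put $t=e^{-2z}$.

(b) Nonnegativity is Anderson's inequality. As $H_1$ is even, Lemma \ref{lem:der} gives the first upper bound. The second follows from $H_1(x)=e^{-x^\top\Gamma^{-1}x/2}\,\E[1_K(Z)\cosh(x^\top\Gamma^{-1}Z)]$.

(c) By (b) we may assume that $p$ is large. Let $K=[-h,h]^p$ and $q=\P(|Z_1|>h)$. The Hermite expansion of an even function gives $\Cov(1_{|Z_j|>h},1_{|Z_k|>h})\le\Gamma_{jk}^2q$, and $\sum_k\Gamma_{jk}^2\le C_0$. Chebyshev's inequality for the number of exceedances yields $1/4\le C_0/(pq)$. Thus $h\ge h_0$, where $\P(|Z_1|>h_0)=4C_0/p$. We have $C_1\le h_0\le C\sqrt\ell$ and $\varphi(h_0)\le C\sqrt\ell/p$. The difference is therefore at most
\[
\sum_j|x_j|\varphi(h_0-|x_j|)\le\varphi(h_0)\big(\sqrt p\,\|x\|+h_0e^{C_1h_0}\|x\|^2\big)\le C'\|x\|\sqrt{\ell/p}.\qedhere
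\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We may assume that each term of the asserted bound is less than a small constant. Let $\tilde\sigma=\sigma_0$ under (Known) and $\tilde\sigma=\hat\sigma$ otherwise. Put $V=\tilde\sigma^2/\sigma_0^2$ and
\[
K_R=\prod_j[-Rw_j/s_j,\,Rw_j/s_j],\qquad G(R)=\P(Z\in K_R),\qquad F(R)=\Pi(I(\hat\beta,\tilde\sigma R)\mid Y).
\]

\subsubsection*{Step 1: The posterior given $\sigma$}

By Condition \ref{c:mom}, $\Var(\varepsilon^\top\Omega\varepsilon)\le C\sigma_0^4\|\Omega\|_F^2$ for symmetric $\Omega$. Hence $\Var\|S\|^2\le Cp$ and, when the variance is estimated,
\begin{equation}\label{eq:V}
\E V=1+\vartheta,\qquad\Var V\le C/\nu .
\end{equation}
By Chebyshev's inequality, the event $\cH=\{\|S\|^2\le2p+1/\kappa,\ |V-1|\le1/2\}$ has probability at least $1-C(\kappa+\upsilon)$. We work on $\cH$ in Steps 1 and 2.

For $\sigma\le C\sigma_0$, Proposition \ref{prop:post} applies to $\mu_\sigma$ with $C\kappa$ in place of $\kappa$. Moreover,
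\[
\|\nabla U(0)\|^2\le C(\lambda^2+\kappa^2\|S+b\|^2)\le C(\lambda^2+\kappa).
\]
Thus $\|v\|^2\le C(\lambda^2+\kappa)$, and Lemma \ref{lem:gauss}(b) gives
\begin{equation}\label{eq:cond}
|\mu_\sigma(K_R)-G(R)|\le C(\kappa\ell+\lambda^2).
\end{equation}
In case (i), if $G(R)\ge1/4$, we may replace $\lambda^2$ by $\lambda\sqrt{\ell/p}$. This is trivial when $\lambda^2\le\kappa$, and otherwise it follows from Lemma \ref{lem:gauss}(c). In case (ii), inequality \eqref{eq:stein} with $y=0$ gives the bound $C\kappa\sqrt\ell$.

\subsubsection*{Step 2: The posterior of $\sigma$}

This step is needed only under (Full-Bayes). Put $\xi=(1+p\kappa)/\nu$, so that $\ell\xi\le c$. The posterior density of $z=\log(\sigma/\hat\sigma)$ is $q(z)\propto\exp\{-\nu\chi(z)+\psi(z)\}$, where
\[
\chi(z)=z+\tfrac12(e^{-2z}-1),\qquad\psi(z)=\log M(z)-2\mu_1z-\mu_2\hat\sigma^{-2}e^{-2z},
\]
and $M(z)=\E_Z\,\pi(\hat\beta+\hat\sigma e^zDZ)$.

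Condition \ref{c:prior} gives $|u_j(\beta_{0j}+\sigma_jx)+u_j(\beta_{0j}-\sigma_jx)-2u_j(\beta_{0j})|\le2\kappa(1+x^2)$. Therefore
\[
\log\frac{\sup\pi}{\pi(\beta_0+\sigma_0Dy)}\le2\log\frac{\sup\pi}{\pi(\beta_0)}+2\kappa(p+\|y\|^2)\qquad(y\in\R^p).
\]
Taking $y=S+b+\sqrt VZ$ and using Jensen's inequality, we get $\sup\pi\le e^{C\nu}M(0)$. So there is a constant $z_*\ge1$ with $q(z)\le q(0)e^{-\nu z/2}$ for $z\ge z_*$.

For $z\le z_*$ we have $(\log M)'=\E_{\mu_\sigma}\langle\theta,\nabla U(\theta)\rangle$, and \eqref{eq:mean} gives $|\psi'(z)|\le C\nu\xi(1+e^{-2z})$. As $\xi$ is small, $q(z)\le q(0)e^{-c\nu|z|}$ for all $|z|\ge1$, and $q(z)\ge cq(0)$ for $|z|\le1/\nu$. Hence $q(\pm1)$ and the posterior mass of $\{|z|>1\}$ are $O(e^{-c\nu})$.

Let $\E^*$ denote integration against $q$ over $[-1,1]$. Integration by parts gives
\[
\E^*[(\nu\chi'-\psi')z]=1+O(e^{-c\nu}),\qquad\E^*[\nu\chi'-\psi']=O(e^{-c\nu}).
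\]
Since $z\chi'(z)\ge cz^2$ and $\chi'(z)=2z+O(z^2)$ on $[-1,1]$, it follows that
\begin{equation}\label{eq:z}
\E^*z^2\le C(\nu^{-1}+\xi^2),\qquad2\E^*z=\E^*\psi'/\nu+O(\nu^{-1}+\xi^2)=O(\xi).
\end{equation}
By Lemma \ref{lem:gauss}(a),
\begin{equation}\label{eq:F}
\begin{split}
F(R)&=\E^*\mu_\sigma(K_{Re^{-z}})+O(1/\nu),\\
\E^*G(Re^{-z})&=G(R)-RG'(R)\,\E^*z+O(\ell^2/\nu+\ell^2\xi^2)=G(R)+O(\upsilon).
\end{split}
\end{equation}
The same lemma and \eqref{eq:z} show that
\begin{equation}\label{eq:central}
\Pi\big(|G(Re^{-z})-G(R)|>1/12\mid Y\big)\le C\upsilon .
\end{equation}

\subsubsection*{Step 3: The coverage error}

By Steps 1 and 2, on $\cH$ we have $|F(R)-G(R)|\le\Delta:=C(\kappa\ell+\lambda^2+\upsilon)$ for all $R$. The refinements carry over; in case (i) we need only $G(R)\ge1/3$, and we use \eqref{eq:central}. Consequently, on $\cH$,
\begin{equation}\label{eq:radius}
G^{-1}(1-\alpha-\Delta)\le\hat R_\alpha/\tilde\sigma\le G^{-1}(1-\alpha+\Delta),
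\end{equation}
where $G^{-1}$ is $0$ on $(-\infty,0]$ and $\infty$ on $[1,\infty)$. Now $\beta_0\in I(\hat\beta,\tilde\sigma R)$ if and only if $S+b\in\sqrt VK_R$. Applying Proposition \ref{prop:clt} at the two deterministic radii in \eqref{eq:radius}, and adding $\P(\cH^c)$, proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:general}}

Work on the stated event and fix $\sigma$ with $|\sigma^2/\sigma_0^2-1|\le\delta_1$. By Gaussian concentration, $\cN(\hat\beta,\sigma^2\Sigma)$ gives mass at most $e^{-cR^2}$ to $\cB(R)^c$. Condition both this law and $\Pi(\cdot\mid Y,\sigma)$ on $\cB(R)$. The density ratio of the conditioned laws is at least $1-\phi(R)$, so their total variation distance is at most $\phi(R)$. By the Bakry--\'Emery criterion and Pinsker's inequality, it is also at most $\sigma\,\mathrm{Lip}(R)/(2\sigma_0)\le\mathrm{Lip}(R)$.

For any correlation matrix and $|z|\le1/2$, we have $|\P(Z\in e^zK)-\P(Z\in K)|\le C\ell|z|$. To see this, move the faces with $h_j\le4\sqrt\ell$ by Nazarov's inequality and the others by a union bound. Hence \eqref{eq:radius} holds with $\tilde\sigma=\sigma_0$ and $\Delta=\min\{\phi(R),\mathrm{Lip}(R)\}+C(\delta_1\ell+\delta_2+e^{-cR^2})$. Finally, $|\P(S+b\in K)-\P(Z\in K)|\le\rho_n+C\tau\sqrt\ell$ by Nazarov's inequality. \qed

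\section{Conclusion}

For log-Lipschitz product priors and well-conditioned designs, Theorem \ref{thm:rates} gives the exact order of the worst-case coverage error for $n^a\le p<n$. Three matters are not settled here. We do not prove that Theorem \ref{thm:general} is optimal for general priors and designs. Our lower bounds do not cover dimensions $p=n^{o(1)}$. Finally, we have not optimized the exponent $m$, so for errors with few moments one should use Theorem \ref{thm:general}.

\appendix

\section{Proof of Proposition \ref{prop:post}}

\subsubsection*{Step 1: Interpolation}

Let $H_t(x)=\P(x+\sqrt tZ\in K)$ and $c_t=\sqrt{1-t}$. For smooth bounded vector fields $T$, integration by parts gives
\[
\E\langle\theta,T(\theta)\rangle=\E\langle\Gamma,\nabla T(\theta)\rangle+\E\langle\Gamma\nabla U(\theta),T(\theta)\rangle .
\]
Together with the heat equation this yields
\[
\frac d{dt}\E H_t(c_t(\theta-y))=-\frac1{2c_t}\E\big\langle\Gamma\nabla U(\theta)-y,\ (\nabla H_t)(c_t(\theta-y))\big\rangle .
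\]
By Lemma \ref{lem:der}, $\|\nabla H_t\|_1\le C\sqrt{\ell/t}$. Integrating over $(0,1)$ proves \eqref{eq:stein}. Integration by parts also gives $v=\Gamma\,\E\nabla U(\theta)$.

\subsubsection*{Step 2: Concentration}

We claim that if $|g_j(x)-g_j(y)|\le1+|x-y|$ for all $j$, then $\sum_ja_j\{g_j(\theta_j)-\E g_j(\theta_j)\}$ is sub-Gaussian with variance proxy $C\|a\|^2$.

Put $\gamma=1/(2C_0)$. Represent $\cN(0,\Gamma)$ as the law of $\theta=W+\sqrt\gamma N$ with $W\sim\cN(0,\Gamma-\gamma I_p)$, and tilt the joint law by $e^{U(\theta)}$. Given $W$, the $\theta_j$ are then independent, with densities proportional to $\exp\{f_j(x)-(x-W_j)^2/(2\gamma)\}$.

Let $x_0$ maximize such a density. Then $(x_0-W_j)/\gamma$ lies between the lower and upper limits of $f_j'$ at $x_0$. So the logarithm of the density differs from its value at $x_0$ by
\[
-(x-x_0)^2/(2\gamma)+O\big(\kappa|x-x_0|+\kappa|x-x_0|^2\big).
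\]
As $\kappa$ is small, $\theta_j-x_0$ and $g_j(\theta_j)-g_j(x_0)$ are conditionally sub-Gaussian, uniformly in $W_j$. Furthermore, $\E[g_j(\theta_j)\mid W_j]$ is $C$-Lipschitz in $W_j$, since its derivative is $\Cov(g_j(\theta_j),\theta_j\mid W_j)/\gamma$.

The marginal law of $W$ has density proportional to $\exp\sum_j\bar f_j(W_j)$ with respect to $\cN(0,\Gamma-\gamma I_p)$, where $\bar f_j'(W_j)=\E[f_j'(\theta_j)\mid W_j]$. The preceding sentence about conditional means shows that $|\bar f_j''|\le C\kappa$. Hence the Bakry--\'Emery criterion applies to $W$ with a constant $C$. Bounding the moment generating function first given $W$, and then over $W$, proves the claim.

\subsubsection*{Step 3: Conclusion}

We may assume $\kappa>0$, since otherwise $\mu$ is a shifted Gaussian. The rows of $\Gamma$ have length at most $C_0$. The claim with $g_j=f_j'/\kappa$ therefore gives $\E\|\Gamma\nabla U-v\|_\infty\le C\kappa\sqrt\ell$. It also gives $\Var\theta_j\le C$ and $\Var f_j'(\theta_j)\le C\kappa^2$. Thus
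\[
\|v\|\le C_0\|\E\nabla U\|\le C\big(\|\nabla U(0)\|+\kappa\sqrt p+\kappa\|v\|\big),
\]
which proves the first part of \eqref{eq:mean}. The second part follows from $\E\langle\theta,\nabla U\rangle=v^\top\Gamma^{-1}v+\sum_j\Cov(\theta_j,f_j'(\theta_j))$. \qed

\section{Proof of Proposition \ref{prop:clt}}

We prove the second inequality. For the first, put $Q=0$, $V=1$ and $\omega=0$ in the argument.

\subsubsection*{Step 1: Reductions}

Let $\sigma_0=1$, $e=Q(\varepsilon+r)$, $V=\|e\|^2/\nu$ and $\omega=1/\nu+\vartheta$. We may assume that $\tau\le1$ and $\ell\omega\le c$. Fix a smooth $g:\R\to[1/2,2]$ with bounded derivatives and $g(v)=\sqrt v$ on $[1/2,3/2]$. By \eqref{eq:V}, replacing $\hat\sigma$ by $g(V)$ costs at most $C\omega$. Also $\E\log g(V)=\vartheta/2+O(1/\nu+\vartheta^2)$ and $\E\log^2g(V)\le C(1/\nu+\vartheta^2)$. Lemma \ref{lem:gauss} gives
\begin{equation}\label{eq:decoupled}
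|\P(Z+b\in g(V)K)-\P(Z\in K)|\le C(\tau^2\ell+\ell^2/\nu+\vartheta\ell).
\end{equation}
For Gaussian errors $S$ and $V$ are independent, and the proof is complete.

In general, fix $B\ge1$ and put $\mathfrak t=B^{-2}\E[\varepsilon_1^2;|\varepsilon_1|>B]$. Remove from the law of $\varepsilon_1$ its part on $\{|x|>B\}$ and a fraction $\mathfrak t$ of the rest. The removed measure has mass in $[\mathfrak t,2\mathfrak t]$ and second moment at most $2B^2\mathfrak t$. Replace it by two equal atoms with the same mass and the same first two moments. The atoms lie in $[-2B,2B]$, and their fourth moment is at most four times the one removed. At a cost of $2n\mathfrak t$ in total variation, we may thus assume that $|\varepsilon_i|\le2B$.

Put $L=B\log(en)$ and $\Lambda=L^{m_0}$, with a large absolute constant $m_0$, and set $m=32m_0$. We may assume that $n$ is large and $\eta\le\Lambda^{-16}$, as otherwise the claimed bound is trivial. It remains to show that
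\begin{equation}\label{eq:goal}
|\P(S+b\in g(V)K)-\P(Z+b\in g(V)K)|\le C(\bar\eta\sqrt\ell+\tau^2),\qquad\bar\eta=\max(\eta,\omega).
\end{equation}
Below, $\eta$ is used only as an upper bound for the $|A_{ji}|$. If $\omega\le\Lambda^{-8}$, we increase $\eta$ to $\bar\eta$. In either case $\eta\le\Lambda^{-8}$.

We write $x\prec y$ if $x\le L^Cy$ for an absolute exponent $C$ not depending on $m_0$. An event is \emph{rare} if its probability is $O(n^{-k})$ for every $k$. All variables to be integrated are bounded by fixed powers of $n$, so we omit the contributions of rare events. By Hoeffding's inequality, outside a rare event,
\[
\|S\|_\infty\le L,\qquad|(Q\varepsilon)_i|\le L\sqrt{Q_{ii}}\quad\text{for all }i.
\]
In particular we may assume that the half-sides of $K$ satisfy $h_j\le L^2$.

Set $\delta=\Lambda(\eta\bar\eta^3)^{1/4}\in[\Lambda\eta,1]$ and $\gamma=\bar\eta/\delta$. Then
\begin{equation}\label{eq:delta}
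(\eta/\delta)(1+\gamma)^3\le8/\Lambda .
\end{equation}
Define
\[
\cD=\sup_K|\P(S+b+\delta N\in g(V)K)-\P(Z+b+\delta N\in g(V)K)|,
\]
where $K$ ranges over symmetric rectangles. Let $d(x,s)=\max_j(|x_j|-sh_j)$, so that $|d(x,s)|$ is the sup-distance from $x$ to the boundary of $sK$. For $s\ge1/2$, the set $\{|d(\cdot,s)|\le y\}$ is contained in $s(K^+\setminus K^-)$, where $K^\pm$ has half-sides $h_j\pm3y$ and is empty if one of them is negative. Nazarov's inequality therefore gives
\begin{equation}\label{eq:shell}
\P\big(|d(S+b+\delta N,g(V))|\le y\big)\le Cy\sqrt\ell+2\cD .
\end{equation}

\subsubsection*{Step 2: The smoothed comparison}

We show that $\cD\le2\bar\eta+\tau^2$. Put
\[
H_t(x,v)=\P(x+b+\sqrt tZ+\delta N\in g(v)K),\qquad c_t=\sqrt{1-t},\qquad\varsigma=\sqrt{t+\delta^2},
\]
and regard $v$ as coordinate number $0$. For $1\le k\le6$ we claim that
\begin{equation}\label{eq:env}
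\E\sum_{j_1,\dots,j_k=0}^p\ \sup_{\substack{\|y\|_\infty\le4B\eta\\|y_0|\le L^3\omega}}|\partial_{j_1\cdots j_k}H_t(c_tS+y,V+y_0)|\prec\cS_k:=\varsigma^{-k}(1+\gamma)^2(\varsigma+\cD).
\end{equation}
Indeed, the smoothing covariance dominates $c\varsigma^2I_p$, and a change of $v$ moves the endpoints at speed $O(L^2)$. Cover the range of $y_0$ by $\prec1+\gamma$ intervals of length $\delta/L^3$. By Lemma \ref{lem:der}, on each interval the sum is $\prec\varsigma^{-k}$. By its last assertion and $\|(1-c_t)S\|_\infty\le\varsigma L$, the sum is smaller than any power of $1/n$ unless $|d(S+b+\delta N,g(V))|\prec\varsigma+\omega$. By \eqref{eq:shell}, this event has probability $\prec(1+\gamma)(\varsigma+\cD)$, which proves \eqref{eq:env}.

Let $\partial^{(i)}=\sum_{j\ge1}A_{ji}\partial_j$. Let $f_t$ be a linear combination of partial derivatives of $H_t$ with constant coefficients. The heat equation gives
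\begin{equation}\label{eq:path}
\frac d{dt}\E f_t(c_tS,V)=\frac1{2c_t}\sum_i\E\big[c_t(\partial^{(i)})^2f_t-\varepsilon_i\partial^{(i)}f_t\big],
\end{equation}
with all functions evaluated at $(c_tS,V)$. For a smooth function $\phi$ on $[-2B,2B]$, Taylor expansion at zero gives, with $m_3=\E\varepsilon_i^3$,
\begin{align}
\E\varepsilon_i\phi(\varepsilon_i)&=\E\phi'(\varepsilon_i)+O(\sup|\phi''|),\label{eq:c1}\\
\E\varepsilon_i\phi(\varepsilon_i)&=\E\phi'(\varepsilon_i)+\tfrac12m_3\E\phi''(\varepsilon_i)+O(\sup|\phi'''|).\label{eq:c2}
\end{align}
We apply these to $\phi=\partial^{(i)}f_t(c_tS,V)$ as a function of $\varepsilon_i$. The first two derivatives of $V$ in $\varepsilon_i$ are $V_i=2e_i/\nu$ and $V_{ii}=2Q_{ii}/\nu$, and the third is zero. Since $\sum_iA_{ji}V_i=2(Ae)_j/\nu=0$, the terms $\E\phi'$ sum exactly to the first part of \eqref{eq:path}. This cancellation is what allows studentization with small $\nu$.

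To bound the other terms, put $a_{ji}=|A_{ji}|$ for $j\ge1$, and $a_{0i}=(4L\sqrt{Q_{ii}}+2|(Qr)_i|)/\nu$. Outside a rare event, $|V_i|\le a_{0i}$ as $\varepsilon_i$ ranges over $[-2B,2B]$. We have $\max_ia_{0i}\le5L\omega$ and $\sum_ia_{0i}^2\prec\omega$. In particular, all arguments stay in the range of the supremum in \eqref{eq:env}. By the Cauchy--Schwarz inequality and $\sum_iV_{ii}=2$, for $j\ge1$ and $j_1,j_2,j_3\ge0$,
\begin{gather*}
\sum_ia_{ji}a_{j_1i}a_{j_2i}\prec\eta,\qquad\sum_ia_{ji}a_{0i}a_{j_1i}\prec\eta\sqrt\omega,\qquad\sum_ia_{ji}a_{j_1i}a_{j_2i}a_{j_3i}\prec\eta\bar\eta,\\
\sum_iV_{ii}a_{ji}\le2\eta,\qquad\sum_iV_{ii}a_{ji}a_{j_1i}\prec\eta\bar\eta .
\end{gather*}
Define $\cT_1=\sum_i(\partial^{(i)})^3$ and $\cT_2=\sum_iV_{ii}\partial^{(i)}\partial_0$. Their coefficients are deterministic and at most $2\eta$ in absolute value. Use \eqref{eq:c2} with $f_t=H_t$. The terms of $\phi''$ not containing $V_i$ produce $\cT_1$ and $\cT_2$, and the remaining terms are covered by the bounds above. We obtain
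\begin{equation}\label{eq:first}
\Big|\frac d{dt}\E H_t(c_tS,V)\Big|\prec c_t^{-1}\big(|\E\cT_1H_t|+|\E\cT_2H_t|+\eta\sqrt\omega\,\cS_3+\eta\bar\eta\,\cS_4\big).
\end{equation}

Next use \eqref{eq:c1} with $f_t=\cT_kH_t$. It gives $|\frac d{dt}\E\cT_kH_t|\prec c_t^{-1}\eta^2\cS_6$. At $t=1$, the function $H_1(x,v)$ is even in $x+b$, and $\cT_k$ has odd order in $x$. So $\cT_kH_1(\cdot,v)$ vanishes at $x=-b$, and Lemma \ref{lem:der} gives $|\cT_kH_1(0,v)|\prec\eta\tau$. Integrating from $t$ to $1$, we find
\[
|\E\cT_kH_t|\prec\eta\tau+\eta^2\cS_4 .
\]
Insert this in \eqref{eq:first}, integrate over $(0,1)$, and take the supremum over $K$. This yields
\[
\cD\prec\eta\tau+(1+\gamma)^2\Big\{\eta\sqrt\omega\Big(1+\frac\cD\delta\Big)+\eta\bar\eta\Big(\frac1\delta+\frac\cD{\delta^2}\Big)\Big\}\prec\eta\tau+\frac{\bar\eta+\cD}\Lambda .
\]
The last step uses \eqref{eq:delta}, $\eta\sqrt\omega\le\sqrt\eta\,\bar\eta$ and $\eta\gamma^2=\bar\eta\gamma\,\eta/\delta$. For large $m_0$ we conclude that $\cD\le\Lambda\eta\tau+\bar\eta\le2\bar\eta+\tau^2$.

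\subsubsection*{Step 3: Removing the smoothing}

On the Gaussian side, the heat equation and Lemma \ref{lem:der} show that removing $\delta N$ costs at most $C\delta^2\ell\le C\bar\eta$.

Suppose first that $\omega>\Lambda^{-8}$. Then $\delta\le\omega/\Lambda$, and \eqref{eq:shell} with $y=\delta L$ shows that removing $\delta N$ from $S+b+\delta N$ costs at most $C(\omega+\cD)$. This proves \eqref{eq:goal} in that case.

Now suppose that $\omega\le\eta\le\Lambda^{-8}$, so that $\delta=\Lambda\eta$. Put $\rho=\Lambda^2\eta$. There is a set $\cI\subset\{1,\dots,n\}$ such that
\[
\rho^2/2\le\sum_{i\in\cI}A_{ji}^2\le2\rho^2\quad\text{for all }j,\qquad\sum_{i\in\cI}\{Q_{ii}+(Qr)_i^2\}\le4\rho^2\nu .
\]
To see this, include each index independently with probability $\rho^2$, and apply the Chernoff and Markov inequalities.

Let $\cF=\sigma(\varepsilon_i:i\notin\cI)$ and $g^\circ=g(\E[V\mid\cF])$. We have
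\[
\nu(V-\E[V\mid\cF])=\varepsilon^\top\Omega\varepsilon-\operatorname{tr}\Omega+2\sum_{i\in\cI}(Qr)_i\varepsilon_i,
\]
where $\Omega$ is $Q$ with its $\cI^c\times\cI^c$ block set to zero. Here $\|\Omega\|_F^2\le2\sum_{i\in\cI}Q_{ii}$. By the Hanson--Wright and Hoeffding inequalities, outside a rare event, $|g(V)-g^\circ|\prec\rho/\sqrt\nu\le\eta/\Lambda^2$. So replacing $g(V)$ by $g^\circ$ moves each face by at most $\eta/2$.

Let $\cD^\circ$ be defined as $\cD$, with $g^\circ$ in the first probability. Sandwiching and Nazarov's inequality give $\cD^\circ\le\cD+C\eta\sqrt\ell$, and \eqref{eq:shell} holds with $g^\circ$ and $\cD^\circ$. Put $W=S+b+\delta N$ and $W'=S+b$. By the same sandwiching, it suffices to prove
\begin{equation}\label{eq:last}
|\P(W\in g^\circ K)-\P(W'\in g^\circ K)|\le C(\eta\sqrt\ell+\cD^\circ).
\end{equation}

Let $x=\E[W\mid\cF]$, $d_j=|x_j|-g^\circ h_j$, $d=\max_jd_j$ and $\rho'=\rho L^2$. The increments $W-x$ and $W'-x$ are independent of $\cF$, and their sup-norms are at most $\rho'$ outside a rare event. Thus only the event $|d|\le\rho'$ contributes to \eqref{eq:last}. Split it into $E_1$, on which exactly one $d_j$ is at least $-\rho'$, and $E_2$, on which at least two are.

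\emph{The event $E_2$.} A uniformly random set $J$ of coordinates separates two given indices with probability $1/2$. When it separates two indices with $d_j\ge-\rho'$, both $W_J$ and $W_{J^c}$ are within $2\rho'$ of the boundaries of their rectangles. The latter event is contained in a product of two shells, whose indicator is a signed sum of four symmetric rectangles. Given $Z_J$, the coordinates of $Z_{J^c}$ have variances at least $1/C_0$. Two applications of Nazarov's inequality therefore give
\[
\P(E_2)\le C\rho'^2\ell+8\cD^\circ\le\eta+8\cD^\circ .
\]

\emph{The event $E_1$.} Let $j$ be the index with $d_j=d$. Given $\cF$, only coordinate $j$ can affect membership in $g^\circ K$. The variables $W_j-x_j$ and $W_j'-x_j$ are sums of independent centered terms. Their variances are of order $\rho^2$ and differ by $\delta^2=\eta\rho$. In each sum the third absolute moments add up to at most $C\eta\rho^2$. The endpoints $\pm g^\circ h_j-x_j$ are at least $|d|$ in absolute value. By the nonuniform Berry--Esseen bound, the two conditional probabilities differ by at most
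\[
C(\eta/\rho)(1+|d|/\rho)^{-3}.
\]
By Chebyshev's inequality, $|W_j-x_j|\le4\rho$ with conditional probability at least $3/4$, and the other coordinates stay inside their intervals. Hence, for $y\ge\rho$,
\[
\P(E_1,\ |d|\le y)\le2\,\P(|d(W,g^\circ)|\le y+4\rho)\le Cy\sqrt\ell+4\cD^\circ .
\]
Summing over $y=2^k\rho$, $k\ge0$, shows that $E_1$ contributes at most $C(\eta/\rho)(\rho\sqrt\ell+\cD^\circ)$. This proves \eqref{eq:last}, and with \eqref{eq:decoupled} the proposition. \qed

\section{Proof of Theorem \ref{thm:rates}}

In this appendix constants may depend on $a$, and $\ell\asymp\log n$. In the given class $\kappa\le Cn^{-1/2}$, $\lambda^2\le Cp/n$ and $\zeta\le C\eta_n\sqrt\ell$. Theorem \ref{thm:main} therefore gives the upper bounds.

All our examples have $\Sigma=\Gamma/n$, with the eigenvalues of $\Gamma$ in $[1/2,3/2]$. Unless stated otherwise, the errors are Gaussian, $r=0$, $\beta_0=0$, $w_j=s_j$ and $\alpha=1/2$. The prior is flat or Laplace, $u_j(x)=-\kappa\sqrt n|x|$ with $\kappa\le n^{-1/2}$. The latter satisfies Condition \ref{c:prior} with $2\kappa$, and for $\beta_0=0$ it gives $f_j(x)=-\kappa|S_j+\sigma x|$.

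Call $R$ \emph{central} if $G(R)\in[1/4,3/4]$. For $\Gamma=I_p$ we have $G(R)=(2\Phi(R)-1)^p$, and central radii satisfy $R^2\sim2\log p$ and $RG'(R)\asymp\ell$. Put $\upsilon_0=0$ under (Known) and $\upsilon_0=\ell^2/\nu$ otherwise. We use two consequences of Section 4.2.
\begin{enumerate}
\item[(P1)] For the flat prior, $\hat R_\alpha=\tilde\sigma R_\alpha$ with a deterministic $R_\alpha$, and $|G(R_\alpha)-(1-\alpha)|\le C\upsilon_0$.
\item[(P2)] Suppose that, with probability $1-O(1/n)$, we have $\mu_\sigma(K_R)-G(R)\ge x$ for all $\sigma\in[1/4,4]$ and all central $R$, or the same with $\le-x$, where $0<x\le c$. Then $\mathrm{err}\ge cx-C(\upsilon+1/n)$.
\end{enumerate}
For (P2), note that $\P(\cH^c)\le C(1/n+\upsilon_0)$ for Gaussian errors and $p\ge n^a$. By \eqref{eq:F} and \eqref{eq:central}, the inequality passes to $F(R)-G(R)$ up to $O(\upsilon)$ whenever $G(R)\in[1/3,2/3]$. This places $\hat R_\alpha/\tilde\sigma$ on one side of a deterministic radius, and Proposition \ref{prop:clt} applies.

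\subsubsection*{Step 1: The plug-in variance}

Take $\Gamma=I_p$ and the flat prior. The coverage is $\E G(R_\alpha\hat\sigma)$, where $G(R_\alpha)=1-\alpha$ and $\nu\hat\sigma^2\sim\chi_\nu^2$. For $\alpha=1/2$, direct differentiation shows that $\Psi(z)=G(R_\alpha e^z)$ has $\Psi''(0)\le-c\ell^2$. By Lemma \ref{lem:gauss}(a),
\[
\E\Psi(\log\hat\sigma)-\tfrac12\le-c\ell^2/\nu+C(\ell/\nu+\ell^3\nu^{-3/2}).
\]
This gives $\cE\ge c\ell^2/\nu$ for $\nu\ge C\ell^2$.

For $\nu\le C\ell^2$ we pass to subsequences. We have $G(R_\alpha e^{y/(2\log p)})\to\exp(-xe^{-y})$ with $x=-\log(1-\alpha)$. If $\nu/\ell^2$ has a positive limit, then the coverage tends to $\E\exp(-xe^{-sN})$ for some $s>0$. This differs from $e^{-x}$ for small $x>0$, because the slopes at zero differ. If $\nu/\ell^2\to0$, then the coverage for $\alpha=1/4$ is at most $\P(\hat\sigma>1)+o(1)\le1/2+o(1)$. Thus $\cE\ge c\min(1,\ell^2/\nu)$ under (Plug-in).

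\subsubsection*{Step 2: The prior on $\beta$}

Let $k\in[\ell,2\ell)$ be a power of two, and let $O$ be an orthogonal $k\times k$ matrix with entries $\pm k^{-1/2}$. Let $\Gamma$ be block diagonal, with $\lfloor p/(2k)\rfloor$ blocks
\[
\begin{pmatrix}I_k&O/2\\O^\top/2&I_k\end{pmatrix}
\]
and an identity block for the remaining coordinates. Take the Laplace prior with $\kappa=n^{-1/2}$. The blocks are independent under $\mu_\sigma$.

Fix $\sigma\in[1/4,4]$, a central $R$ and a full block. Let $E_j=\{|Z_j|>R\}$, let $E$ be the union of these events over the block, and put $q=\P(E)$. Then $q\asymp k/p$, $R^2\asymp k$ and $\P(E_i\cap E_j)\le p^{-c}\P(E_j)$ for $i\ne j$. On the block, $U=-\kappa\sum_i(|S_i+\sigma Z_i|-|S_i|)$ satisfies $|U|\le4\kappa\sum_i|Z_i|$. Hence, uniformly in $S$,
\[
\frac{\mu_\sigma(E)}q=\frac{\E_Z[e^U\mid E]}{\E_Ze^U}=1+\frac1{2k}\sum_j\big(\E_Z[U\mid E_j]-\E_ZU\big)+o(\kappa).
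\]
Conditioning on $E_j$ cannot decrease $\E_Z|S_i+\sigma Z_i|$, because the even part of $\E_Z[\,|S_i+\sigma Z_i|\mid Z_j]$ is convex in $Z_j$.

Suppose that $i$ and $j$ lie in different halves of the block and $|S_i|\le1$. Then $Z_i=y+\sqrt{1-1/(4k)}\,N$ with $y=\pm Z_j/(2\sqrt k)$. As a function of $y$, the even part has second derivative at most $C$, and at least $c$ on $[-1,1]$. We have $|y|\ge c$ on $E_j$, whereas $\E y^2=1/(4k)$. So in this case the conditioning increases the expectation by at least $c$. It follows that
\[
\mu_\sigma(E)/q\le1-c\kappa\,\#\{i\text{ in the block}:|S_i|\le1\}+o(\kappa).
\]
By Hoeffding's inequality over the blocks, at least $p/2$ indices have $|S_i|\le1$, with probability $1-O(1/n)$. The remaining identity block changes $\log\mu_\sigma(K_R)$ by $o(\kappa)$. Multiplying over the blocks gives $\mu_\sigma(K_R)-G(R)\ge cq\kappa p\ge c\kappa\ell$.

By (P2), $\cE\ge c\ell/\sqrt n-C\upsilon$. With Step 1, this proves
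\begin{equation}\label{eq:base}
\cE\ge c\min\{1,\ \ell/\sqrt n+\upsilon_n\}\qquad\text{for }\vartheta_n=0
\end{equation}
under (Known) and (Plug-in). It also proves \eqref{eq:base} under (Full-Bayes) when $p\le c_1\nu$, for a small constant $c_1$.

\subsubsection*{Step 3: The prior on the variance}

Assume (Full-Bayes) and $p>c_1\nu$, so that $p\asymp n$. Take $\Gamma=I_p$ and the Laplace prior. By \eqref{eq:stein}, $|\mu_\sigma(K_R)-G(R)|\le C\kappa\sqrt\ell$ for $\sigma\le4$.

First let $\nu\ge\ell^3$, and take $\kappa=\min\{n^{-1/2},\,c_2\nu/(p\ell)\}$ with $c_2$ small. On $\cH$, if half of the $|S_j|$ are at most $1$, then for $|z|\le1$,
\[
\psi'(z)=-\kappa\sigma\sum_j\E_{\mu_\sigma}[\theta_j\operatorname{sign}(S_j+\sigma\theta_j)]=-\kappa\sigma\sum_j\{2\varphi(S_j/\sigma)+O(\kappa)\}\le-cp\kappa .
\]
By \eqref{eq:z} and \eqref{eq:F}, central radii satisfy
\[
F(R)-G(R)\ge cp\kappa\ell/\nu-C(\kappa\sqrt\ell+\ell^2/\nu+\ell^2\xi^2)\ge c'p\kappa\ell/\nu .
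\]
As in (P2), $\mathrm{err}\ge c''p\kappa\ell/\nu-C\ell^2/\nu\ge c\min(1,\sqrt n\,\ell/\nu)$.

Now let $\nu<\ell^3$, and take $\kappa=n^{-1/2}$. The posterior of $\sigma$ is the one for the flat prior, reweighted by $\prod_j\E_Ne^{-\kappa|S_j+\sigma N|}$. By the uniform law of large numbers, the logarithm of this weight is $-p\kappa\{\sqrt{2(1+\sigma^2)/\pi}+o_{\P}(1)\}$ uniformly in $\sigma\le2$. For $\sigma\ge2$, Anderson's inequality bounds it above by $-p\kappa\{2\sqrt{2/\pi}+o(1)\}$. So the weight on $\{\sigma\ge1/2\}$ is at most $e^{-c\sqrt n}$ times the weight on $\{\sigma\le1/4\}$.

For the flat prior, the latter set has posterior mass $\P(\chi_\nu^2\ge16\nu\hat\sigma^2\mid Y)$, which is at least $e^{-C\ell^4}$ with probability tending to one. Thus the posterior concentrates on $\{\sigma\le1/2\}$. Consequently $\hat R_\alpha\le\frac12G^{-1}(3/4)$ with probability tending to one, and the coverage tends to zero.

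This completes the proof of \eqref{eq:base}. In view of it, each remaining term $x$ needs only a lower bound of the form $cx-C(\upsilon+\ell/\sqrt n)$, with $\upsilon$ evaluated at $\vartheta=0$. We may also assume that $\upsilon\le c$.

\subsubsection*{Step 4: Non-Gaussian errors}

We may assume that $\eta_n\ge C_1\sqrt{\ell/n}$ with $C_1$ large. Take the flat prior, errors $\pm1$, and $X=\sqrt nA^\top$, where $A$ has orthonormal rows chosen as follows. Let $k\in[2\eta_n^{-2},4\eta_n^{-2})$ be a power of two.
\begin{itemize}
\item If $p\le4k$, use $p$ rows of a normalized Hadamard matrix of order $4k$.
\item If $p>4k$, use a block diagonal orthogonal matrix of order $p$, with normalized Hadamard blocks of order $k$ and one discrete cosine block of order in $[k,2k)$.
\end{itemize}
Complete $A$ with zero columns. Then $\eta\le\eta_n$, and $S_j\in k^{-1/2}\mathbb Z$ for all $j$ in a set $J$ of size at least $p/2$.

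Let $R_1=G^{-1}(0.6)$ and $R_2=G^{-1}(0.7)$, so that $R_2-R_1\asymp\ell^{-1/2}$. By Proposition \ref{prop:clt}, the event $\{R_1<\|S_J\|_\infty\le R_2,\ \|S_{J^c}\|_\infty\le R_1\}$ has probability at least $c$. Therefore $\|S\|_\infty$ has an atom of mass at least $c\eta_n\sqrt\ell$ at some $R\in(R_1,R_2]$.

Here $\hat\sigma^2=(n-\|S\|^2)/\nu$. This equals $1$ if $p>4k$. Otherwise the Hanson--Wright inequality gives $|\hat\sigma-1|\le C\sqrt{k\ell}/n$ with probability at least $1-1/n$. In both cases $R|\tilde\sigma-1|\le y:=C\eta_n/C_1^2$ with this probability. The coverages for $R_\alpha=R\pm2y$ thus differ by at least $c\eta_n\sqrt\ell-2/n$. By (P1), the nominal levels differ by at most $C(y\sqrt\ell+\upsilon_0)$. Hence $\cE\ge c\eta_n\sqrt\ell-C(\upsilon_0+1/n)$.

\subsubsection*{Step 5: The bias}

Take $\Gamma=I_p$ and the flat prior. First choose $r$ with $Qr=0$ and $b=(\tau,\dots,\tau)$, where $\tau=\min(\tau_n,\ell^{-1/2})$. Since
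\[
\P(|Z_1+\tau|>R)\ge e^{-\tau^2/2}\cosh(\tau R)\,\P(|Z_1|>R),
\]
central radii satisfy $\P(Z+b\in K_R)\le G(R)-c\tau^2\ell$. As $\tilde\sigma$ is independent of $S$, (P1) and Lemma \ref{lem:gauss}(a) give $\mathrm{err}\ge c\tau^2\ell-C\upsilon_0$.

Next, when the variance is estimated, choose $r$ with $b=0$ and $\vartheta=\min(\vartheta_n,c/\ell)$. The expansion leading to \eqref{eq:decoupled}, together with $RG'(R)\asymp\ell$, shows that the coverage is at least $1/2+c\vartheta\ell-C\upsilon_0$. This completes the lower bound for $\cE$.

\subsubsection*{Step 6: Arbitrary weights}

Let $\Gamma_{1j}=\Gamma_{j1}=1/(2\sqrt{p-1})$ for $j\ge2$, with all other off-diagonal entries zero. Take $w_1=s_1$ and $w_j=ns_j$ for $j\ge2$. Use the Laplace prior with $\kappa=n^{-1/2}$, and let $\beta_{0j}=n^{-1/2}\log n$ for all $j$. Under (Full-Bayes) this model is in the class, since we may assume $\nu\ge\sqrt n\log n$.

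The density of $\mu_\sigma$ with respect to $\cN(-\kappa\sigma\Gamma\mathbf 1,\Gamma)$ is maximal and constant on the set where all $\beta_j\ge0$. When $\|S\|_\infty\le\frac12\log n$ and $\sigma\le4$, this set has Gaussian probability $1-O(1/n)$. So the two laws are within $O(1/n)$ in total variation. For $\sigma\in[1/4,4]$, the first coordinate of the shift has order $\sqrt{p/n}$, and the other constraints are negligible. Hence $\mu_\sigma(K_R)-G(R)\le-cp/n$ for central $R$. By (P2), $\cE^*\ge cp/n-C(\upsilon+1/n)$. Since $\cE^*\ge\cE$, the proof is complete. \qed

\end{document}
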